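\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\No}{\mathbf{No}}
\DeclareMathOperator{\pgd}{pgldim}
\DeclareMathOperator{\gld}{gldim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Pure global dimension of valuation domains and Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osofsky \cite{Os1} computed the global dimension of a valuation domain. We compute the pure global dimension of every valuation domain, and of every Pr\"ufer domain of finite character, and we deduce that the derived category of a valuation domain satisfies Brown--Adams representability exactly when the value group is countable.
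\end{abstract}

\section{Introduction}

Let $R$ be a commutative valuation domain, not a field, with value group $\Gamma$. Osofsky \cite{Os1} showed that the global dimension, $\gld R$, is determined by the lengths of the bounded monotone sequences in $\Gamma$. We consider the same problem for the pure global dimension, $\pgd R$. This is the supremum of the pure-projective dimensions of $R$-modules, equivalently of their pure-injective dimensions.

Finitely presented $R$-modules have projective dimension at most $1$, so $\pgd R\geq \gld R-1$. In the other direction, Gruson and Jensen \cite{GJ} and Kie\l pi\'nski and Simson \cite{KS} proved that any ring of cardinality at most $\aleph_t$ has pure global dimension at most $t+1$. These bounds can be far apart. For $\Gamma=\mathbb{R}$ they decide neither whether $\pgd R=1$ nor whether $\pgd R$ depends on the size of the continuum. As far as we know the exact value has not been found before. We prove (\ref{main}) that
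\[
\pgd R=\eta(\Gamma)+1,
\]
where $\eta(\Gamma)$ is the least $m$ such that the ordered set $\Gamma$ embeds in the lexicographically ordered set of sign sequences of length less than $\omega_m$. For a Pr\"ufer domain of finite character one takes the supremum over the localisations. It follows that a valuation domain has pure global dimension $1$ iff its value group is countable, and that $\pgd R$ is always $\gld R$ or $\gld R-1$.

The problem is connected with the question of which derived categories $D(R)$ satisfy Brown--Adams representability. By Neeman \cite{Nee}, this holds iff $D(R)$ has pure global dimension at most $1$. Christensen, Keller and Neeman \cite[Q1, Q2]{CKN} asked how that dimension, and representability itself, are related to $\pgd R$. The hereditary case is settled in \cite{Bel} and \cite{CKN}. Recently Bird \cite{Bird} proved that $\pgd R\leq \pgd D(R)$ for every ring, and that representability over a quasi-compact quasi-separated scheme forces every stalk to have pure global dimension at most $1$. In Section \ref{secder} we show that the two dimensions agree for semihereditary rings, and we determine the Pr\"ufer domains of finite character for which Brown--Adams representability holds. We do not obtain a formula for arbitrary Pr\"ufer domains; for these the localisations do not determine the answer (\ref{notlocal}).

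\vspace{4pt}

Throughout, $m$ is a natural number and $\kappa=\aleph_m$. We write $[X]^{\leq\kappa}$ and $[X]^{<\omega}$ for the sets of subsets of $X$ which are, respectively, of cardinality at most $\kappa$ and finite. A domain has {\bf finite character} if each nonzero element lies in only finitely many maximal ideals. If $P$ is a maximal ideal of a Pr\"ufer domain $R$ then $\Gamma_P$ denotes the value group of $R_P$. For purity we refer to \cite{JL} and \cite{Pre}, and for valuation and Pr\"ufer domains to \cite{FS}. We use Osofsky's theorem in the following form.

\begin{theorem}\label{osofsky} {\rm (\cite{Os1}, \cite{Os2})} Let $R$ be a domain and let $J$ be a submodule of its field of fractions which is the union of a chain of cyclic submodules. Then $\pd J\leq m$ iff $J$ is generated by fewer than $\aleph_m$ elements.
\end{theorem}

Say that a chain (a totally ordered set) is {\bf $\kappa$-short} if it has no strictly monotone sequence of length $\kappa^+$. Equivalently, each of its subsets has a cofinal subset and a coinitial subset of cardinality at most $\kappa$.

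\begin{lemma}\label{flat} Let $R$ be a valuation domain with $\pgd R\leq m+1$. Then $\gld R\leq m+2$ and $\Gamma$ is $\kappa$-short.
\end{lemma}
\begin{proof} A projective resolution of a flat module is pure-exact and has flat syzygies, and a flat pure-projective module is projective. So every flat module has projective dimension at most $m+1$. This applies to all submodules of the field of fractions. Hence $\gld R\leq m+2$ and, by \ref{osofsky}, each of these submodules is generated by at most $\kappa$ elements. Thus $\Gamma$ has no strictly decreasing sequence of length $\kappa^+$ and, changing signs, no strictly increasing one.
\end{proof}

Flat modules therefore detect long sequences in $\Gamma$. Pure global dimension depends on a finer invariant of chains, which we describe first.

\section{Chains and their cuts}

Let $\No_m$ be the set of sequences of signs $-,+$ of length less than $\omega_m$, ordered lexicographically with the convention $-<\mbox{undefined}<+$. These are the surreal numbers of birthday less than $\omega_m$; in particular $\No_0$ is order-isomorphic to $\mathbb{Q}$. For a chain $C$, let $\eta(C)$ be the least $m$ such that $C$ embeds in $\No_m$, with $\eta(C)=\infty$ if there is none. We need three standard facts.

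\vspace{4pt}

\noindent (a) If $L<L'$ are subsets of $\No_m$ of cardinality less than $\kappa$ then some element of $\No_m$ lies strictly between them (see \cite[Chapter 2]{Gon}).

\noindent (b) If $\alpha<\kappa^+$ then the lexicographic power $2^\alpha$ is $\kappa$-short. Indeed, given a monotone sequence of length $\kappa^+$, induction on $\xi\leq\alpha$ shows that the restrictions of its terms to $\xi$ are eventually constant. Since $\No_m$ embeds in $2^{\omega_m}$, it too is $\kappa$-short.

\noindent (c) $\No_m$ is isomorphic to its reverse and to the ordered sum $\No_m+1+\No_m$. So, for an ordered abelian group $\Gamma$, the chains $\Gamma$, $\Gamma_{\geq 0}$, $\Gamma_{\geq0}\cup\{\infty\}$ and their reverses all have the same value of $\eta$.

\vspace{4pt}

For $S\subseteq C$ and $c\in C$ put $S_{<c}=\{s\in S:s<c\}$, and define $S_{>c}$ similarly. We say that $S$ is {\bf $\kappa$-embedded} if, for each $c\in C\setminus S$, the set $S_{<c}$ has a cofinal subset, and $S_{>c}$ a coinitial subset, of cardinality less than $\kappa$. Sets of cardinality less than $\kappa$ are $\kappa$-embedded, and so is the union of two $\kappa$-embedded sets.

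Given $h:C\to[C]^{\leq\kappa}$, we say that $S$ is {\bf $h$-closed} if $h(s)\subseteq S$ for all $s\in S$. Given $f:[C]^{<\omega}\to[C]^{\leq\kappa}$, we say that $S$ is {\bf $f$-closed} if $f(E)\subseteq S$ for all finite $E\subseteq S$.

\begin{remark}\label{onestep} If $A$ is $\kappa$-embedded in $C$ then, by (a), any embedding $A\to\No_m$ extends to any one further point of $C$. So $\eta(C)\leq m$ whenever $C$ has a well-ordering whose proper initial segments are $\kappa$-embedded. This is the case if $|C|\leq\kappa$. It is also the case if $C$ is the union of a well-ordered increasing family of subsets, none of which has a strictly monotone sequence of length $\kappa$: list the elements of earlier subsets first.
\end{remark}

By Fuchino, Koppelberg and Shelah \cite[2.3, 3.1]{FKS}, each of conditions (ii) and (iii) below says that $C$ has the $\kappa$-Freese--Nation property. The induction in our proof of (iii)$\Rightarrow$(i) is modelled on theirs.

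\begin{prop}\label{chains} For a chain $C$ the following are equivalent:

\noindent (i) $\eta(C)\leq m$;

\noindent (ii) there is $h:C\to[C]^{\leq\kappa}$ such that every $h$-closed set is $\kappa$-embedded;

\noindent (iii) there is $f:[C]^{<\omega}\to[C]^{\leq\kappa}$ such that every $f$-closed set is $\kappa$-embedded.
\end{prop}
\begin{proof} (i)$\Rightarrow$(ii) Assume that $C\subseteq\No_m$. For each $u\in\No_m$ use (b) to choose $A_u\in[C]^{\leq\kappa}$ containing a cofinal subset of $\{d\in C:d\leq u\}$ and a coinitial subset of $\{d\in C:d\geq u\}$. Let $h(c)$ be the union of the $A_u$ over all initial segments $u$ of $c$, including $c$ itself.

Let $S$ be $h$-closed and $c\in C\setminus S$. For each initial segment $u$ of $c$ with $u\leq c$, fix $a_u\in A_u$ with $u\leq a_u\leq c$. Take $s\in S_{<c}$ and let $u$ be the longest common initial segment of $s$ and $c$. Then $s\leq u\leq c$ and $a_u\in h(s)\subseteq S$, so $s\leq a_u<c$. Hence those $a_u$ which belong to $S$ are cofinal in $S_{<c}$, and there are fewer than $\kappa$ of them. The argument for $S_{>c}$ is symmetric.

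(ii)$\Rightarrow$(iii) Put $f(E)=\bigcup_{c\in E}h(c)$.

(iii)$\Rightarrow$(i) We show, by induction on $|S|$, that if $S$ is $f$-closed and $A$ is $\kappa$-embedded then any embedding $A\to\No_m$ extends to $A\cup S$. If $|S|\leq\kappa$, list $S$ in order type at most $\kappa$ and extend one point at a time, as in \ref{onestep}. If $|S|>\kappa$ then $S$ is the union of a continuous well-ordered increasing family of $f$-closed sets $S_\alpha$ of smaller cardinality. Each $A\cup S_\alpha$ is $\kappa$-embedded, so the inductive hypothesis lets us extend to these sets in turn, taking unions at limits. The case $A=\emptyset$, $S=C$ gives (i).
\end{proof}

The homological argument in Section \ref{secval} controls only one side of a cut. The next lemma will make that sufficient.

\begin{lemma}\label{balanced} Let $C$ be a $\kappa$-short chain. There is $h:C\to[C]^{\leq\kappa}$ with the following property. If $S$ is nonempty and $h$-closed and $c\in C\setminus S$, then $S_{<c}$ and $S_{>c}$ are nonempty, and the cofinality of the former equals the coinitiality of the latter.
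\end{lemma}
\begin{proof} Fix a well-ordering $\prec$ of $C$. Given $c\in C$, we define convex sets $J_\xi$ containing $c$, and points $p_\xi$, as follows. Put $J_0=C$ and take intersections at limit ordinals. Let $p_\xi$ be the $\prec$-least element of $J_\xi$. If $p_\xi=c$, stop. Otherwise let $J_{\xi+1}$ consist of the elements of $J_\xi$ which lie strictly on the same side of $p_\xi$ as $c$.

The $p_\xi$ below $c$ increase strictly with $\xi$ and those above $c$ decrease strictly, so the construction stops at some $\ell<\kappa^+$. Call the $p_\xi$ with $\xi\leq\ell$ the ancestors of $c$, and put $J(c)=J_\ell$. If $d\in J_\xi$ then the construction for $d$ gives the same $J_\zeta$ and $p_\zeta$ for $\zeta\leq\xi$. Therefore $p_\xi$ is an ancestor of every element of $J_\xi$, and $J(p_\xi)=J_\xi$. Choose $h(c)\in[C]^{\leq\kappa}$ to contain the ancestors of $c$, together with a cofinal and a coinitial subset of each of $J(c)_{<c}$ and $J(c)_{>c}$.

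Now let $S$ and $c$ be as in the statement, and let $\xi$ be least with $p_\xi\notin S$. Since $S$ is closed under ancestors, $S\cap J_\xi=\emptyset$. So $\xi>0$, and each $s\in S$ lies in $J_\zeta\setminus J_{\zeta+1}$ for a unique $\zeta=\zeta(s)<\xi$. For this $\zeta$ we have $s\leq p_\zeta<c$ or $c<p_\zeta\leq s$. Put
\[ L=\{\zeta<\xi:p_\zeta<c\},\qquad L'=\{\zeta<\xi:p_\zeta>c\}. \]
Then $(p_\zeta)_{\zeta\in L}$ is strictly increasing and cofinal in $S_{<c}$, and $(p_\zeta)_{\zeta\in L'}$ is strictly decreasing and coinitial in $S_{>c}$.

If $\zeta<\xi$ then $h(p_\zeta)\subseteq S$ contains a cofinal and a coinitial subset of $J_{\zeta+1}$. So there are $s<c<s'$ in $S\cap J_{\zeta+1}$, and both $\zeta(s)\in L$ and $\zeta(s')\in L'$ exceed $\zeta$. Thus $\xi$ is a limit ordinal in which $L$ and $L'$ are cofinal. The cofinality and coinitiality in question both equal the cofinality of $\xi$.
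\end{proof}

We also need a consequence of \ref{chains} for a product of two chains, ordered componentwise.

\begin{lemma}\label{product} Let $A$ and $B$ be chains with $\eta(A),\eta(B)\leq m$, and let $(p_\pi)_{\pi\in\Pi}$ be a family of elements of $A\times B$. There is $h:\Pi\to[\Pi]^{\leq\kappa}$ with the following property. If $T\subseteq\Pi$ is $h$-closed and $\pi\in\Pi$, then there is $T_0\subseteq T$ with $|T_0|<\kappa$ such that each $p_\pi\wedge p_\tau$ with $\tau\in T$ lies below some $p_{\tau_0}$ with $\tau_0\in T_0$.
\end{lemma}
\begin{proof} Let $\Delta$ be the set of elements of $A\times B$ which lie below some member of the family. Regard $A$ and $B$ as disjoint, and let $h_A$, $h_B$ be as in \ref{chains}(ii). For $a\in A$, let $g(a)$ be the union of $h_A(a)$ and a cofinal subset of $\{b:(a,b)\in\Delta\}$ of cardinality at most $\kappa$; such a subset exists by (b). Define $g(b)$ symmetrically for $b\in B$.

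Let $W_\pi$ be the least $g$-closed subset of $A\cup B$ containing the coordinates of $p_\pi$, so $|W_\pi|\leq\kappa$. Choose $h(\pi)\in[\Pi]^{\leq\kappa}$ such that each element of $\Delta$ with both coordinates in $W_\pi$ lies below some $p_\tau$ with $\tau\in h(\pi)$.

Let $T$ be $h$-closed and put $W=\bigcup_{\tau\in T}W_\tau$. This set is $g$-closed, so $W\cap A$ and $W\cap B$ are $\kappa$-embedded in $A$ and $B$. Moreover:

\vspace{4pt}

\noindent $(*)$ each element of $\Delta$ with at least one coordinate in $W$ lies below some $p_\tau$ with $\tau\in T$.

\vspace{4pt}

\noindent For if $(a,b)\in\Delta$ and, say, $a\in W_\rho$ with $\rho\in T$, then there is $b'\geq b$ in $g(a)\subseteq W_\rho$ with $(a,b')\in\Delta$. So there is a suitable $\tau$ in $h(\rho)\subseteq T$.

Write $p_\pi=(a,b)$. If $p_\pi\leq p_\tau$ for some $\tau\in T$, take $T_0=\{\tau\}$. Otherwise $a,b\notin W$, by $(*)$. Choose cofinal subsets $A_0$ of $(W\cap A)_{<a}$ and $B_0$ of $(W\cap B)_{<b}$, each of cardinality less than $\kappa$. For each of the points $(a',b)$ with $a'\in A_0$ and $(a,b')$ with $b'\in B_0$, put into $T_0$ an index supplied by $(*)$.

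If $\tau\in T$ then $p_\tau=(a'',b'')$ has its coordinates in $W$, and $a''<a$ or $b''<b$. So $p_\pi\wedge p_\tau$ lies below one of the points just listed, as required.
\end{proof}

\section{Subfunctors of the forgetful functor}

Let $R$ be a commutative ring. We work in the category $({\rm mod}\mbox{-}R,{\bf Ab})$ of additive functors on finitely presented modules. It is locally coherent: a finitely generated subfunctor of a finitely presented functor is finitely presented, and the intersection of two such subfunctors is finitely generated.

The embedding $N\mapsto(N\otimes_R-)$ of Gruson and Jensen takes pure-exact sequences to exact sequences. The functor $N\otimes-$ is injective iff $N$ is pure-injective, and $\Ext^1(H,N\otimes-)=0$ whenever $H$ is finitely presented (see \cite{GJ} or \cite[\S12.1]{Pre}). In particular pure-injective resolutions become injective resolutions, with cosyzygies of the form $N'\otimes-$. Hence $\Ext^n(H,N\otimes-)=0$ for all finitely presented $H$ and all $n\geq1$.

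Let ${\cal E}_m$ be the class of functors $G$ such that $\Ext^{m+1}(G,N\otimes-)=0$ for every module $N$. By the lemma of Auslander and Eklof (\cite{Aus}, \cite{Ekl}), a functor which has a continuous well-ordered filtration with factors in ${\cal E}_m$ is itself in ${\cal E}_m$. We write $U=\Hom_R(R,-)$ for the forgetful functor; its finitely generated subfunctors are those given by pp formulas in one variable. The next lemma is essentially the method of \cite{GJ}.

\begin{lemma}\label{ext} (1) If $H$ is finitely presented and $K\subseteq H$ is a sum of fewer than $\aleph_m$ finitely generated subfunctors, then $H/K\in{\cal E}_m$.

\noindent (2) If every subfunctor of $U$ is in ${\cal E}_m$, then $\pgd R\leq m+1$.
\end{lemma}
\begin{proof} (1) If $m=0$ then $H/K$ is finitely presented. If $m>0$, write $K=\sum_{\xi<\omega_{m-1}}H_\xi$ with each $H_\xi$ finitely generated. The partial sums filter $K$, with factors $H_\xi/(H_\xi\cap\sum_{\zeta<\xi}H_\zeta)$. By coherence each denominator is a sum of fewer than $\aleph_{m-1}$ finitely generated subfunctors. So $K\in{\cal E}_{m-1}$ by induction. Now use the exact sequence
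\[ \Ext^m(K,N\otimes-)\to\Ext^{m+1}(H/K,N\otimes-)\to\Ext^{m+1}(H,N\otimes-). \]

(2) Let $N'$ be the $(m+1)$-st cosyzygy in a pure-injective resolution of a module $N$. Since $U$ is projective, for each $G\subseteq U$ we have
\[ \Ext^1(U/G,N'\otimes-)\simeq\Ext^{m+2}(U/G,N\otimes-)\simeq\Ext^{m+1}(G,N\otimes-)=0. \]
So $N'\otimes-$ is injective relative to $U$. Relative injectivity passes to finite direct sums and to subobjects (as in \cite[\S16]{AF}), and each representable functor embeds in some $U^n$. By Baer's criterion $N'\otimes-$ is injective, so $N'$ is pure-injective.
\end{proof}

Now let $R$ be a Pr\"ufer domain. For $r,s\in R$ with $r\neq0$ put
\[ \theta_{r,s}(N)=\{ry:y\in N,\ sy=0\}. \]
This is the subfunctor of $U$ generated by the element $r+sR$ of $R/sR$.

If $P$ is a maximal ideal, let $A_P$ be the chain of nonzero principal ideals of $R_P$, ordered by inclusion. Let $B_P$ be the chain of all principal ideals of $R_P$, ordered by reverse inclusion. By (c), $\eta(A_P)=\eta(B_P)=\eta(\Gamma_P)$. For $p=(I,J)\in A_P\times B_P$ and an $R_P$-module $N$ put
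\[ [p](N)=IN\cap\{x\in N:Jx=0\}. \]
Then $[p\wedge p']=[p]\cap[p']$. The description of pp formulas by these two chains is well known (see \cite{EH}, \cite{Pun}); we include the short proof of the part that we use.

\begin{lemma}\label{pp} Let $R$ be a Pr\"ufer domain.

\noindent (1) Every subfunctor of $U$ is the sum of the $\theta_{r,s}$ which it contains.

\noindent (2) For each maximal ideal $P$ and each module $N$ we have $\theta_{r,s}(N)_P=[p](N_P)$, where $p=(rR_P,(sR_P:_{R_P}r))$.

\noindent (3) If $\theta$ and the $\theta_i$ are all of the form $\theta_{r,s}$, then $\theta\cap\sum_i\theta_i=\sum_i(\theta\cap\theta_i)$.
\end{lemma}
\begin{proof} (1) Let $G\subseteq U$, let $N$ be finitely presented and let $x\in G(N)$. By Warfield (\cite{War1}, \cite{War2}), $N$ is a direct summand of a finite direct sum $\bigoplus_iR/s_iR$. Let $r_i+s_iR$ be the coordinates of $x$. Each lies in $G(R/s_iR)$. Omitting the zero coordinates, we get $\theta_{r_i,s_i}\subseteq G$ and $x\in\sum_i\theta_{r_i,s_i}(N)$.

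(2) Localisation is exact, so $\theta_{r,s}(N)_P=\theta_{r,s}(N_P)$. If $s=rq$ in $R_P$, this is the set of elements of $rN_P$ annihilated by $q$. Otherwise $s$ divides $r$ in $R_P$, and both sides are zero.

(3) It is enough to consider finite sums, and to check the equality after evaluating at $N$ and localising at $P$. By (2), all the terms then belong to a lattice of submodules of $N_P$ generated by two chains. A modular lattice generated by two chains is distributive \cite[Chapter III]{Bir}.
\end{proof}

\begin{theorem}\label{upper} Let $R$ be a Pr\"ufer domain in which each nonzero element lies in fewer than $\aleph_m$ maximal ideals. If $\eta(\Gamma_P)\leq m$ for every maximal ideal $P$, then $\pgd R\leq m+1$.
\end{theorem}
\begin{proof} Let $G\subseteq U$; by \ref{ext}(2) it is enough to show that $G\in{\cal E}_m$. Let $\Pi$ be the set of pairs $\pi=(r,s)$ with $r\neq0$ and $\theta_\pi\subseteq G$. We define a subfunctor $F\subseteq G$ and sets $V(\pi)$ of maximal ideals as follows.

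If $\Pi$ contains a pair $(r_0,0)$, fix one, put $F=\theta_{r_0,0}$, and let every $V(\pi)$ be the set of maximal ideals containing $r_0$. If not, put $F=0$ and let $V(r,s)$ be the set of maximal ideals containing $s$. In both cases $|V(\pi)|<\kappa$ and
\begin{equation}\label{outside}
\theta_\pi(N)_P\subseteq F(N)_P\quad\mbox{for all $N$, whenever }P\notin V(\pi).
\end{equation}
For $T\subseteq\Pi$ write $G_T=F+\sum_{\tau\in T}\theta_\tau$. By \ref{pp}(1), $G_\Pi=G$.

For each maximal ideal $P$ put $\Pi_P=\{\pi:P\in V(\pi)\}$. By \ref{pp}(2) this set indexes a family of elements of $A_P\times B_P$. Let $h_P$ be the function which \ref{product} gives for that family, and set $h(\pi)=\bigcup_{P\in V(\pi)}h_P(\pi)$. Then $|h(\pi)|\leq\kappa$.

Let $T$ be $h$-closed and let $\pi\in\Pi$. Each $T\cap\Pi_P$ is $h_P$-closed. So for each $P\in V(\pi)$, \ref{product} supplies a subset of $T\cap\Pi_P$ of cardinality less than $\kappa$. Let $T_0$ be the union of these subsets; since $\kappa$ is regular, $|T_0|<\kappa$. We claim that
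\[ \theta_\pi\cap\theta_\tau\subseteq G_{T_0}\quad\mbox{for all }\tau\in T. \]
This can be checked locally. At $P\in V(\pi)\cap V(\tau)$ it holds by the choice of $T_0$, and at any other $P$ it holds by (\ref{outside}). Using \ref{pp}(3), we deduce that for every $T'\subseteq\Pi$,
\begin{equation}\label{small}
\theta_\pi\cap G_{T\cup T'}=(\theta_\pi\cap F)+\sum_{\tau\in T_0\cup T'}(\theta_\pi\cap\theta_\tau).
\end{equation}
If $|T'|<\kappa$, this is a sum of fewer than $\kappa$ finitely generated functors.

Every union of $h$-closed sets is $h$-closed, and each element of $\Pi$ lies in an $h$-closed set of cardinality at most $\kappa$. So $\Pi$ is the union of a continuous well-ordered increasing family of $h$-closed sets, starting with $\emptyset$, whose successive differences have cardinality at most $\kappa$. List each difference in order type at most $\kappa$. This gives a well-ordering of $\Pi$ in which the set of predecessors of any $\pi$ has the form $T\cup T'$, with $T$ $h$-closed and $|T'|<\kappa$.

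Starting from $F$ and adding the $\theta_\pi$ in this order, we obtain a continuous filtration of $G$. Its factors are $F$ and the functors $\theta_\pi/(\theta_\pi\cap G_{T\cup T'})$. These are in ${\cal E}_m$ by (\ref{small}) and \ref{ext}(1), hence so is $G$.
\end{proof}

\section{Valuation domains}\label{secval}

For the converse we use a single module. Its presentation is similar to that of Pr\"ufer's reduced $p$-group with a nonzero element of infinite height. The device of passing to subcomplexes which are closed under a splitting map goes back to Osofsky \cite{Os2}.

Let $R$ be a valuation domain with valuation $v$ and value group $\Gamma$, and put $C=\Gamma_{\geq0}$. For each $c\in C$ choose $t_c\in R$ with $v(t_c)=c$. For $S\subseteq C$, let $M_S$ be the module with generators $x$ and $y_s$ ($s\in S$), and relations
\[ t_sx=t_s^2y_s\qquad(s\in S). \]
An inclusion $S\subseteq S'$ induces a map $M_S\to M_{S'}$, and $M_S$ is the direct limit of the finitely presented modules $M_E$ with $E\subseteq S$ finite. These modules record the distance from a point of $C$ to $S$, in the following sense.

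\begin{lemma}\label{ann} Let $0\in S\subseteq C$, let $c\in C$ and put $e=t_c^2$. Then the element $t_cx+eM_S$ lies in the kernel of $M_S/eM_S\to M_C/eM_C$, and its annihilator is
\[ I=\{r\in R: v(r)\geq|c-s|\mbox{ for some }s\in S\}. \]
\end{lemma}
\begin{proof} The first assertion holds because $t_cx=ey_c$ in $M_C$. For the second, let $u\in R$. Comparing coefficients in the free module on $x$ and the $y_s$, we see that $ux\in eM_S$ iff there are $\lambda_s\in R$, almost all zero, with $u-\sum_s\lambda_st_s\in eR$ and $\lambda_st_s^2\in eR$ for each $s$. This says that
\[ u\in eR+\sum_{s\in S}t_s\,(eR:_Rt_s^2). \]
The summand indexed by $s$ is generated by an element of value
\[ s+\max(0,2c-2s)=c+|c-s|, \]
and the summand indexed by $0$ is $eR$. Now put $u=rt_c$.
\end{proof}

\begin{theorem}\label{lower} If $R$ is a valuation domain with $\pgd R\leq m+1$, then $\eta(\Gamma)\leq m$.
\end{theorem}
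\begin{proof} For $S\subseteq C$ let $B_\bullet(S)$ be the standard complex of the direct system of the $M_E$ with $E\subseteq S$ finite (see \cite{Jen}). Thus
\[ B_n(S)=\bigoplus_{E_0\subseteq\dots\subseteq E_n\subseteq S}M_{E_0}\qquad(E_i\mbox{ finite}), \]
and the differential $\partial$ is the alternating sum of the maps which omit one $E_i$. For any module $L$, the complex $L\otimes B_\bullet(S)$ is the standard complex of the direct system $(L\otimes M_E)_E$, so it is a resolution of $L\otimes M_S$. In particular $B_\bullet(S)$ is a pure-projective resolution of $M_S$. It is a subcomplex of $B_\bullet(C)$, and in each degree it is the sum of some of the displayed summands of $B_n(C)$.

By hypothesis, the cokernel of $\partial:B_{m+2}(C)\to B_{m+1}(C)$ is pure-projective. So the image of this map is a direct summand of $B_{m+1}(C)$, hence is pure-projective, and the pure epimorphism onto it from $B_{m+2}(C)$ splits. Therefore there is
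\[ \sigma:B_{m+1}(C)\to B_{m+2}(C)\quad\mbox{with}\quad\partial\sigma\partial=\partial. \]
If $E$ is finite then $B_{m+1}(E)$ is finitely generated, so $\sigma B_{m+1}(E)\subseteq B_{m+2}(E')$ for some finite $E'\subseteq C$. By \ref{flat} the chain $C$ is $\kappa$-short, so we may take $h$ as in \ref{balanced}. Put
\[ f(E)=E'\cup\{0\}\cup\bigcup_{d\in E}h(d). \]
By \ref{chains} and (c), it is enough to show that every $f$-closed set $S$ is $\kappa$-embedded. Note that such a set contains $0$, is $h$-closed, and satisfies $\sigma B_{m+1}(S)\subseteq B_{m+2}(S)$.

Take $c\in C\setminus S$, put $e=t_c^2$ and consider the complex
\[ X_\bullet=(R/eR)\otimes\bigl(B_\bullet(C)/B_\bullet(S)\bigr). \]
Each $X_n$ is a direct sum of finitely presented modules, so $\pd X_n\leq1$; all projective dimensions here are taken over $R$. The inclusion $B_\bullet(S)\subseteq B_\bullet(C)$ splits in each degree, so the long exact homology sequence gives
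\[ H_1(X_\bullet)\simeq\ker(M_S/eM_S\to M_C/eM_C),\qquad H_n(X_\bullet)=0\quad(n\geq2). \]
Put $Z_n=X_n/\partial X_{n+1}$. The map $\sigma$ induces a map $X_{m+1}\to X_{m+2}$ which again satisfies $\partial\sigma\partial=\partial$. So $Z_{m+1}$ is isomorphic to a direct summand of $X_{m+1}$, and $\pd Z_{m+1}\leq1$. For $n\geq2$ the sequence $0\to Z_n\to X_{n-1}\to Z_{n-1}\to0$ is exact. It follows that $\pd Z_1\leq m+1$.

By \ref{flat}, $\gld R\leq m+2$. So for every submodule $Y$ of $Z_1$ the map $\Ext^{m+2}_R(Z_1,-)\to\Ext^{m+2}_R(Y,-)$ is surjective, whence $\pd Y\leq m+1$. By \ref{ann}, $H_1(X_\bullet)\subseteq Z_1$ contains a copy of $R/I$, with $I$ as there. Therefore $\pd I\leq m$ and, by \ref{osofsky}, $I$ is generated by fewer than $\kappa$ elements.

This means that the chain $\{|c-s|:s\in S\}$ has coinitiality less than $\kappa$. That chain is the union of $\{c-s:s\in S_{<c}\}$ and $\{s-c:s\in S_{>c}\}$, and one of these two sets is coinitial in it. So $S_{<c}$ has cofinality less than $\kappa$ or $S_{>c}$ has coinitiality less than $\kappa$. By \ref{balanced} both hold, and so $S$ is $\kappa$-embedded.
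\end{proof}

\begin{theorem}\label{main} Let $R$ be a Pr\"ufer domain of finite character which is not a field. Then
\[ \pgd R=1+\sup\{\eta(\Gamma_P):P\mbox{ a maximal ideal of }R\}. \]
In particular, if $R$ is a valuation domain with value group $\Gamma\neq0$, then $\pgd R=\eta(\Gamma)+1$.
\end{theorem}
\begin{proof} The inequality $\leq$ follows from \ref{upper}. For the other, note that $\pgd R\geq1$, because the field of fractions is flat but not projective. So we may suppose that $\pgd R=m+1$ for some $m$. Every $R_P$-module has a pure-projective resolution over $R$ of length at most $m+1$, and localising it at $P$ gives one over $R_P$. Hence $\pgd R_P\leq m+1$, and $\eta(\Gamma_P)\leq m$ by \ref{lower}.
\end{proof}

\begin{cor}\label{compare} Let $R$ be a valuation domain with value group $\Gamma\neq0$.

\noindent (1) $\pgd R=1$ iff $\Gamma$ is countable.

\noindent (2) $\gld R-1\leq\pgd R\leq\gld R$.

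\noindent (3) If $R$ has finite Krull dimension and $\Gamma$ is uncountable, then $\pgd R=2$.
\end{cor}
\begin{proof} (1) The chains which embed in $\No_0$ are the countable ones.

(2) The first inequality is in \ref{flat}. For the second, suppose that $\gld R=m+1$. By \ref{osofsky} every ideal is generated by fewer than $\kappa$ elements, so $\Gamma_{\geq0}$ has no strictly decreasing sequence of length $\kappa$. Translating and changing signs, we see that no interval $[-c,c]$ has a strictly monotone sequence of length $\kappa$. Since $\Gamma$ is the union of a well-ordered increasing family of such intervals, $\eta(\Gamma)\leq m$ by \ref{onestep}.

(3) The group $\Gamma$ embeds in a finite lexicographic power of $\mathbb{R}$, so it is $\aleph_0$-short. By \ref{onestep}, $\eta(\Gamma)\leq1$.
\end{proof}

Both possibilities in (2) occur, for every finite global dimension greater than $1$.

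\begin{example}\label{both} Order $\Gamma=\mathbb{Z}^{\omega_m}$ lexicographically and let $\Gamma'$ be its subgroup of elements of finite support. Let $R$ and $R'$ be valuation domains with these value groups. Both groups are $\kappa$-short, by (b), and in both the positive elements have coinitiality $\kappa$. So $\gld R=\gld R'=m+2$ by \ref{osofsky}. Since $|\Gamma'|=\kappa$, we have $\pgd R'=m+1$.

On the other hand $\pgd R=m+2$. To see this it is enough to show that the subset $2^{\omega_m}$ of $\Gamma$ has no embedding $j$ in $\No_m$, for which we use a classical diagonal argument. Given $j$, we construct $z\in2^{\omega_m}$ and a sign sequence $u$ of length $\omega_m$ such that $j(w)$ extends $u|\xi$ whenever $w$ extends $z|\xi$. Suppose that $z|\xi$ and $u|\xi$ have been defined. If $j(w)<u|\xi$ for every extension $w$ of $z|\xi$ with $w(\xi)=0$, put $z(\xi)=0$ and $u(\xi)=-$. Otherwise $j(w)>u|\xi$ for every extension with $w(\xi)=1$, and we put $z(\xi)=1$ and $u(\xi)=+$. The condition is preserved at limits. Then $j(z)$ has length at least $\omega_m$, which is impossible.
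\end{example}

The cardinality of the value group therefore gives the answer in all cases only under a set-theoretic hypothesis.

\begin{cor}\label{gch} The following are equivalent:

\noindent (i) $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$;

\noindent (ii) for each $t<\omega$, every valuation domain whose value group has cardinality $\aleph_t$ has pure global dimension $t+1$.
\end{cor}
\begin{proof} If $|\Gamma|=\aleph_t$ then $\eta(\Gamma)\leq t$ by \ref{onestep}. Under (i) we have $|\No_m|=\aleph_m$ for each $m$, so $\eta(\Gamma)=t$.

Conversely, if $2^{\aleph_n}\geq\aleph_{n+2}$ then $\mathbb{Z}^{\omega_n}$ has a subgroup $\Gamma$ of cardinality $\aleph_{n+2}$. It is $\aleph_n$-short, so $\eta(\Gamma)\leq n+1$ by \ref{onestep}, and (ii) fails.
\end{proof}

The hypothesis of finite character cannot simply be omitted from \ref{main}.

\begin{example}\label{notlocal} By the Krull--Kaplansky--Jaffard--Ohm theorem (see \cite[Chapter III]{FS}), every lattice-ordered abelian group is the group of divisibility of a B\'ezout domain. Let $R$ correspond to the group of continuous functions from the compact ordinal space $\omega_m+1$ to $\mathbb{Z}$. Every localisation of $R$ at a maximal ideal is a discrete valuation domain. But the characteristic functions of the intervals $(\alpha,\omega_m]$ give a strictly increasing sequence of principal ideals of length $\omega_m$. Its union is flat and, by \ref{osofsky}, has projective dimension $m+1$. So $\pgd R\geq m+1$.
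\end{example}

\section{Brown representability in the derived category}\label{secder}

Let $R$ be a ring, let ${\cal T}=D(R)$ be the derived category of right $R$-modules, and let ${\cal T}^c$ be its subcategory of perfect complexes. For $X\in{\cal T}$, write ${\bf y}X$ for the restriction of ${\cal T}(-,X)$ to ${\cal T}^c$. By definition, $\pgd{\cal T}$ is the supremum of the projective dimensions of the ${\bf y}X$ in the category of additive functors $({\cal T}^c)^{\rm op}\to{\bf Ab}$.

We say that ${\cal T}$ satisfies {\bf Brown--Adams representability} if every cohomological functor on ${\cal T}^c$ is isomorphic to some ${\bf y}X$, and every natural transformation ${\bf y}X\to{\bf y}X'$ is induced by a morphism $X\to X'$. This holds iff $\pgd{\cal T}\leq1$ \cite{Nee}. The first of the two conditions holds whenever $\pgd{\cal T}\leq2$ \cite[11.12]{Bel}.

For hereditary rings the next result is \cite[12.8]{Bel} (also \cite[1.4]{CKN}). There every complex is the sum of its shifted cohomology modules. Here we need this only for perfect complexes.

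\begin{prop}\label{derived} If $R$ is right semihereditary then $\pgd D(R)=\pgd R$.
\end{prop}
\begin{proof} The inequality $\pgd R\leq\pgd D(R)$ is \cite[1.4]{CKN} for right coherent rings whose finitely presented modules have finite projective dimension, and these include $R$. We prove the reverse inequality.

Each finitely presented module $A$ has a resolution of length at most $1$ by finitely generated projectives. Hence every perfect complex is a finite direct sum of objects $\Sigma^{-i}A$ with $A$ finitely presented. For a cohomological functor $F$ put $H^iF=F(\Sigma^{-i}R)$. Applying $F$ to the triangle given by the resolution of $A$, we obtain an exact sequence, natural in $F$,
\begin{equation}\label{uct}
0\to\Ext^1_R(A,H^{i-1}F)\to F(\Sigma^{-i}A)\to\Hom_R(A,H^iF)\to0.
\end{equation}
By Yoneda's lemma, every map $A\to H^iF$ is therefore induced by a map ${\bf y}(\Sigma^{-i}A)\to F$. Passing to direct sums and summands, we see that the same is true with any pure-projective module in place of $A$.

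For each $i$ choose a pure epimorphism $P_i\to H^iF$ with $P_i$ pure-projective. These are induced by a map $Q\to F$, where $Q=\bigoplus_i{\bf y}(\Sigma^{-i}P_i)$ is projective. Compare the sequences (\ref{uct}) for $Q$ and for $F$. The map on the right-hand terms is surjective by purity, and the map on the left-hand terms is surjective because $\pd A\leq1$. So $Q\to F$ is an epimorphism. Its kernel $F'$ is cohomological, with $H^iF'=\ker(P_i\to H^iF)$.

If every $H^iF$ is pure-projective, we may take $P_i=H^iF$, and then (\ref{uct}) shows that $Q\simeq F$. By induction, the projective dimension of any cohomological functor $F$ is at most the supremum of the pure-projective dimensions of the $H^iF$. So it is at most $\pgd R$.
\end{proof}

\begin{theorem}\label{brown} Let $R$ be a Pr\"ufer domain of finite character, for instance a valuation domain. Then the following are equivalent:

\noindent (i) $D(R)$ satisfies Brown--Adams representability;

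\noindent (ii) every pure submodule of a pure-projective $R$-module is pure-projective;

\noindent (iii) $\Gamma_P$ is countable for every maximal ideal $P$.

\noindent Under the weaker hypothesis that $\eta(\Gamma_P)\leq1$ for every $P$, which holds if $R$ has finite Krull dimension, every cohomological functor on perfect complexes has the form ${\bf y}X$.
\end{theorem}
\begin{proof} We may assume that $R$ is not a field. Condition (ii) says that $\pgd R\leq1$. So does (i), by \ref{derived} and \cite{Nee}, and so does (iii), by \ref{main}. The weaker hypothesis gives $\pgd D(R)\leq2$, so \cite[11.12]{Bel} applies. That this hypothesis holds in finite Krull dimension was seen in the proof of \ref{compare}(3).
\end{proof}

\begin{example} The ring of integers of $\mathbb{C}_p$ is neither countable nor hereditary. Its value group is $\mathbb{Q}$, so its derived category satisfies Brown--Adams representability.

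In contrast, let $R$ be any valuation domain with value group $\mathbb{R}$, such as the Novikov ring over a field. Then $\pgd R=2$, whatever the size of the continuum. Every cohomological functor on perfect complexes over $R$ has the form ${\bf y}X$, but some natural transformation ${\bf y}X\to{\bf y}X'$ is not induced by a morphism of $D(R)$.
\end{example}

\end{document}
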